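\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\algmain}{\textnormal{\textsf{TtoG}}}
\newcommand{\Ocomp}{\mathcal{O}}
\newcommand{\Fup}{F^{\textnormal{up}}}
\newcommand{\Fdown}{F^{\textnormal{down}}}
\newcommand{\weight}{\mathsf{w}}
\newcommand{\fresh}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Approximation of smallest linear tree grammar: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Je\.z and Lohrey showed that their algorithm \algmain{} turns a tree of size $n$, in linear time,
into a linear context-free tree grammar of size $\Ocomp(gr+gr\log(n/gr))$.
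Here $g$ is the size of a smallest such grammar and $r$ is the maximal rank of a letter in the tree.
We give a short, self-contained proof of the same bound for the same algorithm.
It compares two runs of the algorithm that differ in a single edge,
and needs neither recompression of a grammar nor a factorisation of the tree.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A \emph{grammar-based compressor} stores its input as a context-free grammar that derives this input and nothing else.
For a string of length $n$ with a smallest grammar of size $g$, a grammar of size $\Ocomp(g+g\log(n/g))$
can be found efficiently~\cite{Charikar,JezStrings,Rytter}.
For ranked ordered trees one uses straight-line linear context-free tree grammars, briefly SLCF grammars~\cite{BLM}.
The first tree compressor with a logarithmic approximation ratio was the algorithm \algmain{} of Je\.z and Lohrey~\cite{JL}.
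This paper gives a new proof of their result.

\begin{theorem}[\cite{JL}]\label{thm:main}
Let $T$ be a tree of size $n$, let $r$ be the maximal rank of its letters,
and let $g$ be the size of a smallest SLCF grammar for $T$.
On input $T$, the algorithm \algmain{} takes time $\Ocomp(n)$
and outputs an SLCF grammar for $T$ of size $\Ocomp(gr+gr\log(n/gr))$.
\end{theorem}

Logarithms are binary, $n/gr$ stands for $n/(gr)$, and a negative logarithm in this bound is read as $0$.

The difficulty is the size bound, and our argument for it is as follows.
The algorithm contracts edges in a sequence of steps and introduces a letter for every distinct pattern that it contracts.
Whether an edge is contracted in a given step depends only on the labels of its two ends,
so the steps taken on $T$ can be replayed on any other pattern.
A grammar of size $g$ assembles $T$ by at most $g$ operations, each joining two earlier patterns by an edge.
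We compare the runs with and without this edge.
They agree outside a connected zone around it, and the zone gains only $\Ocomp(r)$ boundary edges per step.
These edges pay for the additional letters, except when a chain passes through the entire zone.
Such a chain multiplies the size of the zone, so the logarithmic costs of these chains telescope.

\medskip
\paragraph{\bf Related work on grammar-based tree compression}
The proof in~\cite{JL} converts a smallest grammar into a normal form, using the parameter reduction of~\cite{LMS}.
It then rewrites this grammar along the run by three uncrossing procedures,
controls the nonterminals that they create, and bounds the cost of chains by a system of markings.
None of this is needed here.
Gawrychowski and Je\.z~\cite{GJ} gave a simpler and more modular proof of the bound, for a different algorithm.
They define an {\sf LZ77} factorisation of trees, compare it with the smallest grammar,
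compute a variant of it in linear time, and convert it into a grammar.
Our proof has no such intermediate object; its substance is Lemmata~\ref{lem:zones}--\ref{lem:gluing}.

The algorithm and the facts in Section~\ref{sec:algorithm} are from~\cite{JL}, which builds on the string compressor of~\cite{JezStrings}.
We reprove them for completeness.
Three further ideas come from these two papers:
ending the analysis once the tree has shrunk to size $gr$,
pricing a chain by its distance to a length that is already represented,
and using that chain compression multiplies weights.

\medskip
\paragraph{\bf Local consistency and parallel tree contraction}
That a concatenation changes a locally computed parse of a string only near the seam
is the principle behind the signatures of Mehlhorn, Sundar and Uhrig~\cite{MSU}; see also~\cite{NIIBT}.
Tomohiro~I~\cite{TI} bounds the number of letters created by string recompression by replaying its steps on substrings,
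in a model where a rule $A\to a^\ell$ has unit cost.
For trees, the locality of a change has been exploited by Acar et al.~\cite{Acar} for the tree contraction of Miller and Reif~\cite{MR},
and by Garofalakis and Kumar~\cite{GK} for edit distance embeddings.
We use the same principle.
What we add is the invariant that confines the zone for \algmain{},
and a cost function under which the rules for chains are paid within the same comparison.

\medskip
\paragraph{\bf Computational model}
As in~\cite{JL}, operations on $\Ocomp(\log n)$-bit numbers take constant time and the input letters are positive integers of size $n^{\Ocomp(1)}$.
The only result we use without proof is radix sort:
nonempty sequences over $\{1,\ldots,k\}$ of total length $L$ can be sorted lexicographically in time $\Ocomp(k+L)$~\cite[Theorem~3.2]{AHU}.

\section{Preliminaries}

\subsection{Trees}
Every letter $f$ has a rank $\rank(f)\ge0$.
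Letters of rank $0$ are \emph{constants} and letters of rank $1$ are \emph{unary}; we use the same words for the nodes they label.
A \emph{pattern} is a finite rooted tree labelled with letters, in which a node labelled $f$ has $\rank(f)$ ordered \emph{slots}.
Each child occupies one slot of its parent, and the unoccupied slots are \emph{holes}.
A \emph{tree} is a pattern without holes. The size $|t|$ of a pattern $t$ is its number of nodes; holes are not nodes.
For a unary letter $a$, the pattern $a^\ell$ is a path of $\ell$ nodes labelled $a$.

An edge has an \emph{upper end} (the parent) and a \emph{lower end} (the child).
Let $C$ be a connected set of nodes of $t$.
Its \emph{entry} is the edge from its top node to the parent of that node, if there is one.
Its \emph{exits} are the edges with the upper end in $C$ and the lower end outside $C$.
The set $C$ \emph{induces} a pattern $t[C]$, in which the exits have become holes.
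In particular, \emph{cutting} an edge splits a pattern into two patterns.

\subsection{SLCF tree grammars}
An \emph{SLCF grammar} is a list of rules $A(y_1,\ldots,y_k)\to\alpha$, one for each nonterminal $A$, where $k$ is the rank of $A$.
The term $\alpha$ is built from letters, earlier nonterminals and the parameters $y_1,\ldots,y_k$, each of which occurs exactly once.
The last nonterminal has rank $0$, and the grammar generates the tree obtained from it by applying rules exhaustively.
We read the holes of a pattern as parameters, numbered from left to right.

As in~\cite{JL}, the \emph{size} of a grammar is the number of non-parameter nodes in its right-hand sides,
and a rule is output by listing these nodes together with the slots they occupy.

\subsection{Compression operations}
A \emph{step} first \emph{selects} some edges of a pattern. There are three kinds of steps.
\begin{enumerate}[(a)]
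\item A \emph{chain step} selects the edges whose two ends carry the same unary letter.
\item A \emph{pair step} is given by two disjoint sets $\Fup,\Fdown$ of unary letters.
It selects the edges whose upper end has a label in $\Fup$ and whose lower end has a label in $\Fdown$.
\item A \emph{leaf step} selects the edges whose lower end is a constant.
\end{enumerate}
The connected components formed by the selected edges are the \emph{blocks}; they partition the nodes.
A block with at least two nodes induces a pattern $a^\ell$ in a chain step,
consists of two unary nodes in a pair step,
and consists of a node and its constant children in a leaf step. Hence:
\begin{equation}\label{eq:shape}
\text{all holes of the pattern induced by a connected part of a block belong to one node.}
\end{equation}

Steps are numbered $1,2,\ldots$
Step $j$ contracts every block with at least two nodes to a single node.
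If the block induces the pattern $p$, then this node is labelled with the fresh letter $\fresh jp$, and its slots are the holes of $p$.
We say that the step \emph{creates} $\fresh jp$. Blocks with one node are left unchanged.
By~\eqref{eq:shape}, the maximal rank never grows.
The \emph{weight} of an input letter $f$ is $\weight(f)=1$, and $\weight(\fresh jp)$ is the sum of the weights of the node labels of $p$.

\section{Algorithm}\label{sec:algorithm}

We assume $n\ge2$, so that $r\ge1$.
Let $T_0=T$ and let $T_j$ be the tree after step $j$.
While the tree has more than one node, \algmain{} performs a \emph{phase}: a chain step, then a pair step, then a leaf step.
The created letters are the nonterminals of the output, and the label of the final node is the start symbol.
A letter $\fresh jp$ created by a pair step or a leaf step gets the rule $\fresh jp\to p$.
It remains to give rules that derive $a^\ell$ from $\fresh j{a^\ell}$, and to choose the sets for the pair steps.
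The output then generates $T$, since the rules of step $j$ rewrite $T_j$ into $T_{j-1}$.

\subsection{Chain compression}
Suppose that, for a letter $a$, the chain step $j$ creates the letters $\fresh j{a^\ell}$ with lengths $\ell_1<\dots<\ell_k$.
The \emph{gaps} of this set of lengths are the numbers $x_i=\ell_i-\ell_{i-1}$, where $\ell_0=0$.
The algorithm builds nonterminals for $a^2,a^4,a^8,\ldots$, with exponents up to $\max_i x_i$, by doubling.
From these it builds a nonterminal for each $a^{x_i}$, following the binary expansion of $x_i$.
The rule for $\fresh j{a^{\ell_i}}$ consists of the nonterminal for $a^{x_i}$ followed, if $i>1$, by $\fresh j{a^{\ell_{i-1}}}$.
The total size of these rules is at most
\begin{equation}\label{eq:chainrules}
2\log\max_i x_i+\sum_{i=1}^k(1+\log x_i)+2k\;\le\;3\sum_{i=1}^k(1+\log x_i).
\end{equation}

\begin{lemma}\label{lem:trivial}
The rules of step $j$ have total size at most $6(|T_{j-1}|-|T_j|)$.
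\end{lemma}
\begin{proof}
Contracting a block of $b\ge2$ nodes removes $b-1\ge b/2$ nodes. This settles pair steps and leaf steps.
Since $1+\log x\le x$ for integers $x\ge1$, the bound~\eqref{eq:chainrules} is at most $3\ell_k$,
which we charge to a block inducing $a^{\ell_k}$.
\end{proof}

\subsection{Unary pair compression}\label{sec:pairs}
Call an edge \emph{unary} if both its ends are unary.
After a chain step the ends of a unary edge have different labels:
otherwise they had equal labels before the step as well, and the edge would have been contracted.

The algorithm puts the unary letters of the current tree into $\Fup$ or $\Fdown$ one at a time.
Each letter goes to the side that separates it from the other end in at least half of the unary edges between it and the letters placed earlier.
In the end at least half of all unary edges have their ends on different sides.
After swapping the two sets if necessary, the pair step selects at least a quarter of the unary edges.

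\subsection{Size and running time}

\begin{lemma}\label{lem:shrink}
A phase that starts with $N\ge2$ nodes ends with fewer than $3N/4$ nodes.
\end{lemma}
\begin{proof}
Let the tree have $c$ leaves and $q$ unary edges. Fewer than $2c$ nodes are not unary.
Each unary node is the upper end of a unary edge or the parent of a non-unary node, so $N<q+4c$.
The chain step contracts some of the $q$ unary edges.
The others stay unary, and the pair step contracts at least a quarter of them.
The leaf step then removes $c$ nodes.
Altogether at least $q/4+c>N/4$ nodes are removed.
\end{proof}

\begin{theorem}\label{thm:time}
\algmain{} can be implemented in time $\Ocomp(n)$.
\end{theorem}
\begin{proof}
Besides its permanent name, each letter of the current tree has a temporary number in $\{1,\ldots,N\}$, where $N$ is the current size.
The first such numbering is obtained by radix sorting the input labels, written in base $n$.

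Consider one step. The sets of Section~\ref{sec:pairs} are found in time $\Ocomp(N)$ by listing for each letter its incident unary edges.
The blocks are found by a traversal.
Using temporary numbers, encode a one-node block labelled $f$ as $(f)$, a chain $a^\ell$ as $(a,\ell)$, a pair as $(a,b)$,
and a node $f$ with constants $a_1,a_2,\ldots$ in slots $i_1<i_2<\cdots$ as $(f,i_1,a_1,i_2,a_2,\ldots)$.
These sequences have entries at most $N$ and total length $\Ocomp(N)$, so we can sort them in time $\Ocomp(N)$.
This groups equal blocks, gives the next temporary numbering, and lists the chain lengths for each $a$ in increasing order.
By Lemma~\ref{lem:trivial}, writing the rules also takes time $\Ocomp(N)$.
By Lemma~\ref{lem:shrink}, the values of $N$ over all steps sum to $\Ocomp(n)$.
\end{proof}

\section{Size of the grammar: cutting one edge}\label{sec:size}

If $n\le gr$, then the output has size at most $6gr$ by Lemma~\ref{lem:trivial}.
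So assume that
\[
s:=n/gr>1,
\]
and let $J\ge1$ be the least index with $|T_J|\le gr$.
By Lemma~\ref{lem:shrink} we have $J=\Ocomp(1+\log s)$,
and by Lemma~\ref{lem:trivial} the rules of all steps after step $J$ have total size at most $6gr$.

Fix the sets $\Fup,\Fdown$ that \algmain{} chooses in each pair step on input $T$.
With these sets, steps $1,\ldots,J$ can be applied to any pattern $t$ over the letters of $T$.
(A unary letter arising in such a run may belong to neither set; this is allowed.)
Let $\Lambda(t)$ be the set of letters that these steps create. It is empty if $|t|=1$.
We have to bound the size of the rules for $\Lambda(T)$.

\subsection{Assembling the tree}
The smallest grammar is used only in the next lemma.

\begin{lemma}\label{lem:assembly}
There is a list of at most $g$ patterns over the letters of $T$, one of which is $T$, with the following property.
Each of them has an edge whose cutting gives two patterns that are single nodes or occur earlier in the list.
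\end{lemma}
\begin{proof}
Go in order through those rules of a smallest grammar that are used in deriving $T$.
No rule deletes a parameter, so all their letters occur in $T$.
For this proof we admit the empty pattern, which is a lone hole.
Given a rule, let $p_i$ be the pattern derived from the first $i$ non-parameter nodes of its right-hand side in preorder.
Then $p_0$ is empty, and the last $p_i$ is the pattern derived from the left-hand side.

The pattern $p_i$ arises from $p_{i-1}$ by filling one hole with the pattern $q$ derived from the $i$-th node.
Here $q$ is a single node or is derived from an earlier nonterminal.
If $p_{i-1}$ or $q$ is empty, then $p_i$ equals the other one. Otherwise append $p_i$ to the list.
By induction, every $p_i$ is empty, is a single node, or is in the list.
Each non-parameter node contributes at most one entry.
\end{proof}

\subsection{The cost of a set of letters}
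We measure a gap $x$ by a truncated version of $1+\log x$.
For a real $z\ge1$, a unary letter $a$ and an integer $x\ge1$ put
\[
\lambda(z)=\log\min(z,s),\qquad
\kappa_a(x)=1+\lambda(x\,\weight(a))-\lambda(\weight(a)).
\]
We have $0\le\lambda(cz)-\lambda(z)\le\log c$ for $c\ge1$. Therefore $\kappa_a$ is nondecreasing, and
\begin{equation}\label{eq:kappa}
1\le\kappa_a(x)\le x,\qquad\qquad \kappa_a(x+y)\le\kappa_a(y)+1\quad\text{for }x\le y.
\end{equation}
Let $S$ be a finite set of letters created by steps $1,\ldots,J$, possibly on different patterns.
Define $\cost(S)$ as the sum of
\begin{itemize}
\item $|p|$, for each $\fresh jp\in S$ such that $j$ is a pair step or a leaf step, and
\item $\kappa_a(x)$, for each chain step $j$, each letter $a$, and each gap $x$ of $\{\ell:\fresh j{a^\ell}\in S\}$,
where gaps are counted with multiplicity.
\end{itemize}

\begin{lemma}\label{lem:cost}
\leavevmode
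\begin{enumerate}[\upshape(i)]
\item Adding a letter to $S$ does not decrease $\cost(S)$.
For a chain step $j$, adding $\fresh j{a^\ell}$ increases it by at most $\kappa_a(\ell)\le\ell$,
and by at most $|\ell-k|$ if $\fresh j{a^k}\in S$.
\item The rules written by \algmain{} in steps $1,\ldots,J$ have total size at most $3\cost(\Lambda(T))+3grJ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Only a new letter of a chain step needs an argument.
Let $x$ be the distance from $\ell$ to the nearest element of $\{0\}\cup\{k:\fresh j{a^k}\in S\}$.
Either a last gap $x$ is appended, or a gap $x+y$ is split into $x$ and $y\ge x$.
The increase is $\kappa_a(x)$ or $\kappa_a(x)+\kappa_a(y)-\kappa_a(x+y)$, respectively.
By~\eqref{eq:kappa} and monotonicity, it lies between $0$ and $\kappa_a(x)$. Both upper bounds follow.

(ii) Write $w=\weight(a)$. From $\lambda(w)\le\log w$ and $\log z\le\lambda(z)+z/s$ we get
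\[
1+\log x=1+\log(xw)-\log w\le\kappa_a(x)+xw/s.
\]
In a chain step $j$, the sum of $xw$ over the gaps for $a$ is the weight of a longest block of $a$'s in $T_{j-1}$.
For different letters $a$ these blocks are disjoint, and $T_{j-1}$ has total weight $n$.
So the terms $xw/s$ add up to at most $n/s=gr$ per step. Now apply~\eqref{eq:chainrules}.
\end{proof}

\subsection{Two runs and their invariants}
Fix a pattern $t$ over the letters of $T$ and an edge $e$ whose cutting splits $t$ into $u$ and $v$.
The \emph{first run} applies steps $1,\ldots,J$ to $t$ and creates $\Lambda(t)$.
The \emph{second run} does the same, except that it never selects $e$.
The selection of any other edge depends only on its two labels, and the letter given to a block only on the induced pattern.
So the second run consists of the runs on $u$ and on $v$ side by side, and it creates $\Lambda(u)\cup\Lambda(v)$.

In either run we identify a current node with its \emph{cluster}, the connected set $C$ of nodes of $t$ that were merged into it.
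Its label has weight $|C|$, and its slots are the holes of $t[C]$.
The current edges are the edges of $t$ that have not been contracted.
We also identify a set of clusters with its union. Induction over the steps using~\eqref{eq:shape} gives:
\begin{equation}\label{eq:oneend}
\text{all exits of a connected part of a block have the same upper end in $t$.}
\end{equation}

We construct connected sets $Z_0\subseteq Z_1\subseteq\dots\subseteq Z_J$ of nodes of $t$, the \emph{zones}, with two invariants.
\begin{enumerate}[(Z1)]
\item After step $j$, the set $Z_j$ is a union of clusters in each run,
and outside $Z_j$ the two runs have the same clusters with the same labels.
\item The upper ends of the exits of $Z_j$ lie on one downward path of $t$.
\end{enumerate}
The zone $Z_0$ consists of the two ends of $e$, and it satisfies both invariants.
Suppose that $Z_{j-1}$ satisfies them.
By (Z1), step $j$ selects in both runs the same edges between clusters outside $Z_{j-1}$.
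These edges group the outside clusters into connected components, which we call \emph{pieces}.
In each run, every piece is contained in a block.
A piece \emph{joins} if, in at least one of the runs, a selected edge links it to $Z_{j-1}$.
Let $Z_j$ be the union of $Z_{j-1}$ and all joining pieces.

A joining piece is \emph{upper} if it is linked through the entry of $Z_{j-1}$, and \emph{lower} if it is linked through an exit.
There is at most one upper piece. No two joining pieces are adjacent, as $t$ has no cycle.

\begin{lemma}\label{lem:zones}
In a leaf step, every lower piece is a single constant.
In a chain step or a pair step, there is at most one lower piece, and it is a path of unary clusters.
In all cases $Z_j$ satisfies {\upshape(Z1)} and {\upshape(Z2)}.
\end{lemma}
\begin{proof}
The claim about leaf steps holds by definition.
Suppose that a chain step or a pair step selects, in one of the runs, an exit $e'$ of $Z_{j-1}$ with upper end $x$.
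The cluster $C\subseteq Z_{j-1}$ of $x$ in that run is unary, so $e'$ is the only exit of $C$.
Assume that another exit $e''$ of $Z_{j-1}$ starts at $x$ or at a descendant of $x$.
The downward path from $x$ ending with $e''$ leaves $C$, so it uses $e'$.
Then the upper end of $e''$ lies below $e'$, hence outside $Z_{j-1}$, a contradiction.
By (Z2), all exits other than $e'$ therefore start at proper ancestors of $x$.
This property does not refer to the run, and at most one exit has it.
So there is at most one lower piece. It is a path of unary clusters because the block containing $e'$ is one.

Every exit of $Z_j$ is an exit of $Z_{j-1}$ or of a joining piece.
By~\eqref{eq:oneend}, the exits of the upper piece start at the upper end of the entry of $Z_{j-1}$,
which is an ancestor of all nodes of $Z_{j-1}$.
A constant has no exit.
A unary lower piece has at most one exit, which starts below $x$ and hence below the upper ends of all exits of $Z_{j-1}$.
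This proves (Z2).

A piece that does not join is a block in both runs, and it induces the same pattern in both.
So it becomes the same cluster with the same label.
These pieces partition the complement of $Z_j$, which proves (Z1).
\end{proof}

Let $m_j$ be the number of edges with an end in $Z_{j-1}$ that step $j$ selects in the first run,
plus the corresponding number for the second run.

\begin{lemma}\label{lem:count}
We have $m_1+\dots+m_J\le10rJ$.
\end{lemma}
\begin{proof}
Let $E$ consist of $e$ and the entries and exits of $Z_0,\ldots,Z_J$.
At most $2r+1$ edges have an end in $Z_0$.
By Lemma~\ref{lem:zones} and~\eqref{eq:oneend}, each step contributes at most one new entry,
$r-1$ new exits from the upper piece, and one new exit from the lower pieces.
So $|E|\le 2r+1+(r+1)J\le5rJ$.

Consider an edge not in $E$ that has an end in $Z_{j-1}$, and let $Z_i$ be the first zone containing one of its ends.
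Then $Z_i$ contains both ends, and $1\le i<j$.
The two ends lie in pieces that join in step $i$, hence in the same piece.
So both runs have contracted this edge before step $j$.
Thus $m_j$ counts only edges of $E$, and each run selects an edge at most once.
\end{proof}

\subsection{The cost of one edge}

\begin{lemma}\label{lem:gluing}
If $S\supseteq\Lambda(u)\cup\Lambda(v)$, then $\cost(S\cup\Lambda(t))\le\cost(S)+42rJ+\log s$.
\end{lemma}
\begin{proof}
We add the letters of the first run to $S$ one at a time, and show that those of step $j$ increase the cost by at most
\begin{equation}\label{eq:step}
4m_j+2r+\lambda(|Z_j|)-\lambda(|Z_{j-1}|).
\end{equation}
Summing over $j$ then gives the claim, by Lemma~\ref{lem:count} and $0\le\lambda\le\log s$.
Note that the difference of the last two terms in~\eqref{eq:step} is nonnegative.
A block outside $Z_j$ is also a block of the second run, so its letter, if it creates one, is in $S$.
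It remains to pay for the blocks of the first run that lie in $Z_j$ and have at least two clusters.

\medskip\noindent
\emph{Pair steps and leaf steps.}
A block of $b\ge2$ clusters costs at most $b\le2(b-1)$, which is twice its number of selected edges.
At most $m_j$ of the selected edges in $Z_j$ have an end in $Z_{j-1}$, and the others lie inside joining pieces.
In a pair step there are no others, because a joining piece is a proper part of a two-cluster block of one of the runs.
In a leaf step they all lie in the upper piece, so there are at most $r$ of them.
The increase is at most $2m_j+2r$.

\medskip\noindent
\emph{Chain steps.}
First observe that, in either run, a block containing two pieces contains all of $Z_{j-1}$.
Indeed, the block is a downward path of unary clusters, and no selected edge links two different pieces.
So between the pieces the path enters $Z_{j-1}$ through its entry and leaves it through an exit.
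As the clusters on it are unary, every cluster below the entry is on the path or below that exit,
and nothing below an exit belongs to $Z_{j-1}$.
In particular, no block of the second run contains two pieces, since none contains both ends of $e$.

Now let $B\subseteq Z_j$ be a block of the first run that induces $a^\ell$ with $\ell\ge2$,
and let $d$ be the number of its clusters in $Z_{j-1}$.
At most two pieces join, by Lemma~\ref{lem:zones}. We use Lemma~\ref{lem:cost}(i) in each of three cases.

\smallskip\noindent
\emph{Case 1: $B$ contains no piece.}
It costs at most $\ell\le2(\ell-1)$, and its $\ell-1$ selected edges are counted in $m_j$.
All such blocks together cost at most $2m_j$.

\smallskip\noindent
\emph{Case 2: $B$ contains exactly one piece $P$.}
The block of the second run that contains $P$ consists of $P$ and some number $d'\ge0$ of clusters in $Z_{j-1}$.
It induces $a^k$ with $k=\ell-d+d'$.
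The two blocks have $d$ and $d'$ selected edges with an end in $Z_{j-1}$, so $|\ell-k|\le d+d'\le m_j$.
If $k\ge2$ then $\fresh j{a^k}\in S$, and if $k=1$ then $\ell\le m_j+1$.
Either way $B$ costs at most $m_j+1$. There are at most two such blocks,
so Cases 1 and 2 together cost at most $4m_j+2$.

\smallskip\noindent
\emph{Case 3: $B$ contains two pieces.}
By the observation $B=Z_j$, so there is no other block to pay for.
We have $|Z_{j-1}|=d\,\weight(a)$, $|Z_j|=\ell\,\weight(a)$ and $1\le d\le m_j$.
Hence $B$ costs at most
\[
\kappa_a(\ell)=\kappa_a(d)+\lambda(\ell\,\weight(a))-\lambda(d\,\weight(a))
\le m_j+\lambda(|Z_j|)-\lambda(|Z_{j-1}|).
\]
This proves~\eqref{eq:step} for every step.
\end{proof}

\subsection{Total cost of representation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time is Theorem~\ref{thm:time}, and the case $n\le gr$ was settled at the beginning of this section.
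Let $t_1,\ldots,t_h$, with $h\le g$, be the list from Lemma~\ref{lem:assembly}.
Put $S_0=\emptyset$ and $S_i=S_{i-1}\cup\Lambda(t_i)$.
Each $t_i$ can be cut into patterns $u$ and $v$ with $\Lambda(u)\cup\Lambda(v)\subseteq S_{i-1}$.
Since $\Lambda(T)\subseteq S_h$, Lemmata~\ref{lem:cost}(i) and~\ref{lem:gluing} give
\[
\cost(\Lambda(T))\le\cost(S_h)\le g\,(42rJ+\log s).
\]
We apply Lemma~\ref{lem:cost}(ii) and add the rules written after step $J$.
As $J=\Ocomp(1+\log s)$ and $s=n/gr$, the output has size at most
\[
3g\,(42rJ+\log s)+3grJ+6gr=\Ocomp\bigl(gr+gr\log(n/gr)\bigr).\qedhere
\]
\end{proof}

\section{Conclusions}
The approximation ratio of \algmain{} follows from a bound on the cost of adding one edge between two patterns.
Holes outside the zone behave in the same way in both runs.
This is why the patterns may have any number of holes, and why the smallest grammar needs no normal form.
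For $r=1$ the argument also gives the bound of~\cite{JezStrings} for strings, including the cost of the rules for powers.

\begin{thebibliography}{99}

\bibitem{Acar}
U.~A. Acar, G.~E. Blelloch, R.~Harper, J.~L. Vittes, and S.~L.~M. Woo.
Dynamizing static algorithms, with applications to dynamic trees and history independence.
In \emph{Proc.\ SODA}, 2004.

\bibitem{AHU}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{BLM}
G.~Busatto, M.~Lohrey, and S.~Maneth.
Efficient memory representation of XML document trees.
\emph{Information Systems}, 33:456--474, 2008.

\bibitem{Charikar}
M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy, M.~Prabhakaran, A.~Sahai, and A.~Shelat.
The smallest grammar problem.
\emph{IEEE Transactions on Information Theory}, 51(7):2554--2576, 2005.

\bibitem{GK}
M.~Garofalakis and A.~Kumar.
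XML stream processing using tree-edit distance embeddings.
\emph{ACM Transactions on Database Systems}, 30(1), 2005.

\bibitem{GJ}
P.~Gawrychowski and A.~Je\.z.
LZ77 factorisation of trees.
In \emph{Proc.\ FSTTCS}, volume~65 of \emph{LIPIcs}, pages 35:1--35:15, 2016.

\bibitem{TI}
T.~I.
Longest common extensions with recompression.
In \emph{Proc.\ CPM}, 2017. arXiv:1611.05359.

\bibitem{JezStrings}
A.~Je\.z.
Approximation of grammar-based compression via recompression.
\emph{Theoretical Computer Science}, 592:115--134, 2015.

\bibitem{JL}
A.~Je\.z and M.~Lohrey.
Approximation of smallest linear tree grammar.
\emph{Information and Computation}, 251:215--251, 2016. arXiv:1309.4958.

\bibitem{LMS}
M.~Lohrey, S.~Maneth, and M.~Schmidt-Schau{\ss}.
Parameter reduction and automata evaluation for grammar-compressed trees.
\emph{Journal of Computer and System Sciences}, 78(5):1651--1669, 2012.

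\bibitem{MSU}
K.~Mehlhorn, R.~Sundar, and C.~Uhrig.
Maintaining dynamic sequences under equality tests in polylogarithmic time.
\emph{Algorithmica}, 17(2):183--198, 1997.

\bibitem{MR}
G.~L. Miller and J.~H. Reif.
Parallel tree contraction and its application.
In \emph{Proc.\ FOCS}, 1985.

\bibitem{NIIBT}
T.~Nishimoto, T.~I, S.~Inenaga, H.~Bannai, and M.~Takeda.
Fully dynamic data structure for LCE queries in compressed space.
In \emph{Proc.\ MFCS}, 2016. arXiv:1605.01488.

\bibitem{Rytter}
W.~Rytter.
Application of Lempel--Ziv factorization to the approximation of grammar-based compression.
\emph{Theoretical Computer Science}, 302:211--222, 2003.

\end{thebibliography}

\end{document}
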